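# Fermi gas in Palatini gravity: where the Fermi–Dirac distribution stops maximizing the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the local entropy maximization for a relativistic ideal Fermi gas in Palatini gravity with $f(\hat R)=\hat R+a\hat R^2$, keeping the trace equation as an exact constraint. For $a<0$ the Fermi–Dirac distribution is always the unique maximizer. For every $a>0$ and every temperature there is exactly one first-order transition out of the Fermi–Dirac phase, and gravity changes the form of the maximizing distribution beyond it. At zero temperature we obtain all phases and their equations of state explicitly. We also show that this threshold is the sharp local condition for a self-gravitating equilibrium to maximize the total entropy.

## I. Introduction

Stellar tests of modified gravity usually combine modified structure equations with an equation of state (EoS) computed in flat spacetime. Wojnar [1] examined this practice for a Fermi gas in Palatini $f(\hat R)$ gravity, adapting the method of Chavanis [2]. She obtained the Fermi–Dirac distribution, the Tolman–Klein relations and the modified Tolman–Oppenheimer–Volkoff (TOV) equation from the first variation of the entropy, and concluded that microphysics depends on the theory of gravity.

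The dependence found there enters through the local temperature and chemical potential. Li et al. [3] and Benique and Jiménez [4] have shown that such a redshift leaves the local EoS unchanged. In later work the non-relativistic Palatini correction was absorbed into an effective pressure, whose positivity bounds the coupling [5]. Palatini stars have been built from prescribed equations of state [6,7]. Metric-affine theories have been mapped to general relativity with modified matter [8], whose apparent EoS can behave anomalously [9]. The entropy principle itself has been studied in general relativity [10,11] and in metric $f(R)$ gravity [12]. To our knowledge, it has not been determined whether the Palatini equilibrium of [1] is a maximum, or what the maximum is otherwise.

We answer both questions for the local problem and derive the consequence for the total entropy. The new element is that the Palatini trace equation constrains a moment of the distribution which the particle and energy densities do not fix. For $a>0$ this constraint produces maximizers of the form
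$$F=\frac{1}{1+\exp(bE+\nu/E-\alpha)},\qquad \nu>0 .$$

In the Einstein frame our system resembles the abnormal nuclear matter of Lee and Wick [13], where a scalar field lowers the fermion mass. Their fermions remain Fermi–Dirac distributed. We will also meet hollow Fermi seas, which are known in interacting Fermi liquids [14].

Section II recalls Palatini gravity, and Sec. III shows why the non-relativistic limit cannot settle the problem. Section IV contains the relativistic solution, and Sec. V our conclusions. We use $G=c=\hbar=k_B=1$ and the signature $(-+++)$. As in [1], the gas is ideal and semiclassical, without antiparticles.

## II. Palatini gravity

The action is $\frac1{16\pi}\int\sqrt{-g}\,f(\hat R)\,d^4x+S_{\rm matter}[g]$, where $\hat R$ is built from an independent connection. We assume $f'>0$ and $f''\ne0$ on the range considered. The connection is then the Levi-Civita connection of $h_{\mu\nu}=\phi g_{\mu\nu}$, with $\phi=f'$. Define
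$$y=\frac1\phi,\qquad V(y)=\frac{\hat Rf'-f}{16\pi f'^2},\qquad V''(y)=\frac{f'^2-2ff''}{16\pi f''}. \tag{1}$$
With $\theta=-g^{\mu\nu}T_{\mu\nu}$, the field equations and their trace become [1,8]
$$G_{\mu\nu}(h)=8\pi\,(yT_{\mu\nu}-Vh_{\mu\nu}),\qquad V'(y)=-\tfrac12\,y\,\theta . \tag{2}$$

For $f=\hat R+a\hat R^2$ one has
$$V=B(1-y)^2,\qquad B=\frac1{64\pi a},\qquad \phi=1+\frac{\theta}{4B}. \tag{3}$$
For fermions of mass $m$ and spin multiplicity $g_s$, the only dimensionless coupling is
$$\lambda=\frac{g_sm^4}{16\pi^2B}=\frac{4g_s}{\pi}\,a\,m^4 . \tag{4}$$
For neutrons, $\lambda\simeq a/(2.9\times10^{10}\,{\rm cm}^2)$.

## III. Non-relativistic limit

Let $\Phi_N$ be the Newtonian potential of the mass density $\rho$. To leading order $g_{tt}=-(1+2\Phi_N)/\phi$ and $\phi=1+16\pi a\rho$. The potential is therefore $\Phi_N-8\pi a\rho$, and the potential energy is
$$W=\frac12\int\rho\,\Phi_N\,d^3x-4\pi a\int\rho^2\,d^3x . \tag{5}$$
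Thus $a>0$ gives an attractive contact interaction. This sign follows from (2); the Poisson equations of [1,5] correspond to the opposite sign of $a$.

For $a>0$, put half of the particles in a degenerate ball of radius $\ell$. Their kinetic energy grows as $\ell^{-2}$, while the last term in (5) behaves as $-\ell^{-3}$. Give the released energy to the other half, spread over the box. As $\ell\to0$, their temperature and entropy diverge at fixed total energy and particle number.

The non-relativistic entropy therefore has no maximum for any $a>0$. The construction leaves the regime $16\pi a\rho\ll1$, however, so the exact theory is needed.

## IV. Relativistic case

### A. Fermi–Dirac entropy in a microcanonical ensemble

A particle of physical momentum $p$ has momentum $k=\sqrt y\,p$ in an orthonormal frame of $h$. Its energy in that frame is $E_y=\sqrt{k^2+m^2y}$. Let $0\le F(\mathbf k)\le1$ be the occupation number and $d\Gamma=g_s\,d^3k/(2\pi)^3$. Per unit Einstein-frame volume, the particle number, entropy and energy are
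$$n=\int F\,d\Gamma,\qquad s=-\int\big[F\ln F+(1-F)\ln(1-F)\big]d\Gamma,$$
$$Q(F,y)=\int FE_y\,d\Gamma+V(y). \tag{6}$$
Since $y\theta=m^2\int F\,d\Gamma/E_y$, the trace equation reads
$$C(F,y):=\partial_yQ=\frac{m^2}2\int\frac{F}{E_y}\,d\Gamma+V'(y)=0 . \tag{7}$$
A pair $(F,y)$ of finite energy which obeys (7) will be called a *local state*.

A *configuration* is a spherically symmetric assignment of local states to the points of a box $r\le r_s$, where $r$ is the areal radius of $h$. With $dV=4\pi r^2dr$, the global variables are
$$M(r)=\int_0^rQ\,dV,\quad w=\sqrt{1-\frac{2M}r},\quad N=\int\frac{n\,dV}{w},\quad S=\int\frac{s\,dV}{w}. \tag{8}$$
Phase-space volume is conformally invariant, so $N$ and $S$ are the physical particle number and entropy. The microcanonical problem is to maximize $S$ at fixed $M(r_s)$ and $N$.

We proceed in three steps.

1. For multipliers $b>0$ and $\alpha$, we solve the local problem
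$$\psi(b,\alpha)=\sup_{\text{local states}}\Psi,\qquad \Psi(F,y)=s+\alpha n-bQ . \tag{9}$$
The thermodynamic pressure $\psi/b$ determines the Einstein-frame EoS.
2. We solve its zero-temperature version explicitly.
3. We derive an exact identity showing that (9) controls the total entropy.

### B. Maximization of the Fermi–Dirac entropy

#### 1. Arbitrary $f(\hat R)$

Fix $y$ with $j(y):=-2V'(y)/m^2>0$. The constraint (7) is then $\int F\,d\Gamma/E_y=j(y)$. For real $\nu$ define
$$F_{y,\nu}=\frac1{1+\exp(bE_y+\nu/E_y-\alpha)}, \tag{10}$$
$$L(y,\nu)=\int\ln\!\big(1+e^{\alpha-bE_y-\nu/E_y}\big)d\Gamma+\nu j(y)-bV(y). \tag{11}$$
The integral $\int F_{y,\nu}\,d\Gamma/E_y$ decreases strictly from $\infty$ to $0$ as $\nu$ increases. Hence exactly one value $\nu(y)$ satisfies the constraint. It depends smoothly on $y$ and minimizes the convex function $L(y,\cdot)$.

Put $Z(y)=L(y,\nu(y))$. Substitution in (9) gives, for every local state with this $y$,
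$$\Psi(F,y)=Z(y)-H(F|F_{y,\nu(y)}), \tag{12}$$
where
$$H(F|F')=\int\Big[F\ln\frac F{F'}+(1-F)\ln\frac{1-F}{1-F'}\Big]d\Gamma .$$
This relative entropy is non-negative and vanishes only for $F=F'$. The problem is thus reduced to maximizing $Z$. Differentiating (11) and using (7), we find
$$Z'(y)=\frac{2\nu(y)}{m^2}\,\big[\chi-V''(y)\big],\qquad \chi=\frac{m^4}4\int\frac{F_{y,\nu(y)}}{E_y^3}\,d\Gamma . \tag{13}$$

We will compare $Z$ with $\mathcal P(y):=L(y,0)/b$, whose derivative is $\mathcal P'=-C(F_{y,0},y)$. It follows that
$$Z\le b\mathcal P,\qquad Z=b\mathcal P\iff\mathcal P'=0,\qquad \operatorname{sgn}\nu=-\operatorname{sgn}\mathcal P' . \tag{14}$$
A second differentiation, followed by an integration by parts in $k$, gives
$$\mathcal P''+V''=\frac{m^4}4\int\Big[\frac{F_{y,0}}{E_y^3}+\frac{bF_{y,0}(1-F_{y,0})}{E_y^2}\Big]d\Gamma=\frac{g_sm^4}{8\pi^2}\int_0^\infty\frac{F_{y,0}}{E_y}\,dk . \tag{15}$$

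The zeros of $\mathcal P'$ are the Fermi–Dirac local states. Their physical temperature is $T=1/(b\sqrt y)$ and their chemical potential is $\mu=\alpha T$. They obey the flat-space EoS $P(\mu,T)$, in agreement with [3,4], and $\mathcal P=y^2P-V$.

Suppose now that $V''\le0$ throughout, and let $y_0$ be a zero of $\mathcal P'$. The function $Q(F,\cdot)$ is concave, so (7) says that $y$ maximizes it. Therefore
$$\Psi(F,y)\le\Psi(F,y_0)=b\mathcal P(y_0)-H(F|F_{y_0,0}).$$
The value $b\mathcal P(y_0)$ is reached only for $F=F_{y_0,0}$, and then $y=y_0$ by strict concavity. In the quadratic model with $a<0$ such a zero always exists, because $\mathcal P'(1)<0$ and $\mathcal P'\to+\infty$ as $y\to\infty$. We have obtained:

**Result 1.** *For any $f$, a maximizer of (9) with $F\neq0$ and $y$ interior to its range has the form (10), with $\nu=0$ or $\chi=V''$. If $V''\le0$ throughout, a Fermi–Dirac local state is the unique maximizer. For $f=\hat R+a\hat R^2$ with $a<0$, this holds for all $b$ and $\alpha$.*

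#### 2. The quadratic model with $a>0$

Here $0<y\le1$, and $y=1$ is the vacuum. Formulas (10)–(12) also make sense at $y=0$, and $Z$ is continuous on $[0,1]$ by dominated convergence. We adjoin this endpoint, so that a maximizer always exists. A maximizer at $y=0$ means that the supremum is approached as $\hat R\to\infty$.

The vacuum is never a maximizer. Near $y=1$ we have $\nu>0$ and $\chi\le m^2j/(4y)\to0$, so $Z'<0$ there.

*Fermi–Dirac states.* Equation (15) becomes
$$\mathcal P''=2B(\sigma-1),\qquad \sigma(y)=\lambda\int_0^\infty\frac{F_{y,0}}{E_y}\,dk . \tag{16}$$
The function $\sigma$ decreases strictly and diverges as $y\to0$. So $\mathcal P'$ is strictly concave, increases near $y=0$, and is negative at $y=1$. Its maximum decreases strictly from $2B$ to $-\infty$ as $\alpha$ runs over the real line.

There is therefore a value $\alpha_s(b)$ with the following properties.

- For $\alpha<\alpha_s$, the largest zero $y_0$ of $\mathcal P'$ has $\sigma<1$. Any other zero has $\sigma>1$.
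- For $\alpha=\alpha_s$, there is a single zero $y_0$, with $\sigma=1$.
- For $\alpha>\alpha_s$, there is no zero.

We write $F_0=F_{y_0,0}$.

*Possible maximizers.* If $\mathcal P'(y)>0$, or if $\mathcal P'(y)=0$ and $\sigma(y)>1$, then
$$Z(y)\le b\mathcal P(y)<b\mathcal P(y_0)=Z(y_0),$$
so $y$ is not a maximizer. At $\alpha=\alpha_s$ the point $y_0$ is not one either. Indeed, $\nu>0$ on both sides of it, and (15) gives $\chi<2B\sigma=2B$ at $y_0$, so $Z$ decreases strictly through that point.

Every maximizer is thus either $(F_0,y_0)$ with $\alpha<\alpha_s$, or satisfies
$$\nu>0\quad\text{and}\quad(\chi=2B\ \text{ or }\ y=0). \tag{17}$$
We call maximizers of the second kind *dense*. The next step justifies the name.

*Comparison of the two kinds.* Let $\alpha<\alpha_s$, and let $(F_*,y_*)$ be a dense maximizer. By (14), $b\mathcal P(y_*)>Z(y_*)\ge b\mathcal P(y_0)$. Since $\mathcal P$ decreases on $[y_0,1]$, we get $y_*<y_0$. Write $E_0$ and $E_*$ for the two dispersion relations.

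Using $C(F_0,y_0)=0$ and $1/k-1/E_0=m^2y_0/[kE_0(k+E_0)]$, we obtain
$$C(F_0,0)=2By_0\Big[\lambda\int_0^\infty\frac{2k}{k+E_0}\,\frac{F_0}{E_0}\,dk-1\Big]<2By_0\,[\sigma(y_0)-1]<0 .$$
The function $C(F_0,\cdot)$ is convex and vanishes at $y_0$, so it is negative on $[0,y_0)$. This has two consequences:
$$Q(F_0,y_*)>Q(F_0,y_0),\qquad \int\frac{F_*-F_0}{E_*}\,d\Gamma=-\frac2{m^2}\,C(F_0,y_*)>0 . \tag{18}$$

The difference $F_*-F_0$ has the sign of
$$b\,m^2(y_0-y_*)\,\frac{E_*}{E_0+E_*}-\nu ,$$
which increases with $k$. By (18) this expression is positive somewhere. Hence there is $e\ge0$ such that $F_*-F_0$ has the sign of $E_*-e$. For $i=1,2$ we then have
$$\int(F_*-F_0)E_*^{\,i-1}d\Gamma=\int(F_*-F_0)\frac{E_*^{\,i}-e^i}{E_*}\,d\Gamma+e^i\int\frac{F_*-F_0}{E_*}\,d\Gamma>0 .$$
Together with the first inequality in (18), this proves
$$n_*>n_0,\qquad Q(F_*,y_*)>Q(F_0,y_0). \tag{19}$$

*Uniqueness of the transition.* Fix $b$ and put $\Delta(\alpha)=\psi-b\mathcal P(y_0)\ge0$ for $\alpha\le\alpha_s$. This function is continuous, and $\Delta(\alpha_s)>0$. If a dense maximizer exists at $\alpha$, then
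$$\psi(b,\alpha')\ge\psi(b,\alpha)+n_*(\alpha'-\alpha).$$
Also $\partial_\alpha[b\mathcal P(y_0)]=n_0$. By (19), the lower right derivative of $\Delta$ is positive at every such $\alpha<\alpha_s$.

Consequently, if a dense maximizer exists at $\alpha_1<\alpha_s$, then $\Delta>0$ on $(\alpha_1,\alpha_s]$. Otherwise $\Delta$ would have a positive interior maximum, at which its lower right derivative would be positive.

Let $\alpha_c(b)$ be the infimum of the values of $\alpha$ admitting a dense maximizer. Continuity of $\Delta$ gives $\alpha_c<\alpha_s$. On $[0,y_0]$ the function $\mathcal P$ is largest at an endpoint, so a dense maximizer requires $\mathcal P(0)>\mathcal P(y_0)$. This fails as $\alpha\to-\infty$, when $\mathcal P\to-B(1-y)^2$ uniformly. Hence $\alpha_c$ is finite.

Dense maximizers have $y_*<y_0$ and $\mathcal P'(y_*)<0$, whereas $\mathcal P'>0$ just to the left of $y_0$. They therefore stay away from $y_0$, locally uniformly in $(b,\alpha)$. Since limits of maximizers are maximizers, the set of $(b,\alpha)$ admitting a dense maximizer is closed in the region $\alpha<\alpha_s(b)$. In particular, both kinds coexist at $\alpha_c$.

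Finally, let $P_0(\mu,T)$ be the pressure of the massless gas. At any Fermi–Dirac local state, (3) gives
$$\mathcal P(0)-\mathcal P(y)=y^2\big(P_0-P-\tfrac12\theta-B\big).$$
If this is not positive, $y$ must be the largest zero of $\mathcal P'$, with $\sigma<1$, and no dense maximizer exists. We have proved:

**Result 2.** *For every $a>0$ and $b>0$ there is a finite $\alpha_c(b)$ such that:*

- *For $\alpha<\alpha_c$, the Fermi–Dirac state $(F_0,y_0)$ is the unique maximizer.*
- *At $\alpha=\alpha_c$, it coexists with a maximizer of strictly larger $n$ and $Q$.*
- *For $\alpha>\alpha_c$, no Fermi–Dirac state is a maximizer, and every maximizer is given by (10) and (17).*

*In physical variables, a Fermi–Dirac state is the unique maximizer if $P_0-P-\theta/2\le B$. It is not a maximizer if*
$$\lambda\int_0^\infty\frac{dp}{\sqrt{p^2+m^2}\,\big[1+e^{(\sqrt{p^2+m^2}-\mu)/T}\big]}\ \ge\ 1 . \tag{20}$$

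The transition is thus of first order at every temperature, with no critical point.

### C. Ground state

At zero temperature we maximize $\hat\mu n-Q$, where $\hat\mu>0$ is the Einstein-frame chemical potential. We take $a>0$ and denote the maximum by $\Pi(\hat\mu)$. The integral in (11) is replaced by $\int(\hat\mu-E_y-\nu/E_y)_+\,d\Gamma$, and $bV$ by $V$.

At fixed $y<1$, the unique best distribution equals $1$ where $E_y+\nu/E_y<\hat\mu$ and $0$ elsewhere. It therefore fills an interval
$$E_-<E_y<E_+,\qquad E_++E_-=\hat\mu .$$
This is a ball in momentum space if $E_-\le m\sqrt y$, and a shell otherwise.

Equations (13), (14) and (16) remain valid, with $b$ omitted. As before, the cases $\nu<0$ and $\nu=0$ with $\sigma>1$ are excluded by moving to the next zero of $\mathcal P'$ on the right, which may now be the vacuum. The vacuum itself can be a maximizer only if $\hat\mu\le m$.

Write $E_y=m\sqrt y\cosh t$, and let the occupied rapidities be $t_-<t<t_+$, with $t_-=0$ for a ball. With the notation $[u]=u(t_+)-u(t_-)$, direct integration gives
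$$\phi=1+\lambda[\sinh t\cosh t-t],\qquad \chi=2B\lambda\,[t-\tanh t], \tag{21}$$
$$n=\frac{8B\lambda}{3m}\,\frac{[\sinh^3t]}{\phi^{3/2}},\qquad Q=\frac{B}{\phi^2}\Big\{\lambda[\sinh t\cosh t\cosh2t-t]+(\phi-1)^2\Big\}. \tag{22}$$
When $\chi=2B$, Eq. (21) simplifies to $\phi=\lambda[\sinh^3t/\cosh t]$. Four families of candidates remain.

**(I) Ordinary Fermi sea.** Here $\nu=0$, $t_-=0$, $t_+=t$ and $\hat\mu=\hat\mu(t):=m\cosh t/\sqrt\phi$. Since $\sigma=\lambda t$, only $t\le1/\lambda$ is allowed. Along the family of all balls,
$$\frac{d\ln\hat\mu(t)}{dt}=\frac{(1-\lambda t)\tanh t}{\phi},\qquad \frac{d\ln n}{dt}=\frac{3\coth t}{\phi}\big\{1-\lambda(t-\tanh t)\big\}, \tag{23}$$
and $dQ=\hat\mu(t)\,dn$ by (7). So there is exactly one candidate for each $m<\hat\mu\le\hat\mu_s$, where
$$\hat\mu_s^2=\frac{m^2}\lambda\coth\frac1\lambda .$$
We include the vacuum in this family for $\hat\mu\le m$, and write $\Pi_{\rm I}=\hat\mu n-Q$ for its pressure.

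**(II) Ball with $\chi=2B$.** Its Fermi rapidity $t_f$ is fixed by
$$\lambda(t_f-\tanh t_f)=1 .$$
Equations (21) and (22) give
$$\phi_f=\frac{\lambda\sinh^3t_f}{\cosh t_f},\qquad n_f=\frac{8B\cosh t_f}{3m\sqrt{\phi_f}},\qquad Q_f=B\Big(1+\frac{\cosh2t_f}{\phi_f}\Big). \tag{24}$$
The condition $E_-\le m\sqrt y$ restricts this candidate to $\hat\mu\le\hat\mu_h$, where
$$\hat\mu_h^2=\frac{m^2}{\lambda}\coth t_f\,\coth^2\frac{t_f}2 .$$

**(III) Shell with $\chi=2B$.** Here $t_->0$ and
$$\lambda[t-\tanh t]=1,\qquad \hat\mu^2=\frac{m^2}\lambda\,\frac{(\cosh t_++\cosh t_-)^2}{[\sinh^3t/\cosh t]} . \tag{25}$$
We need to show that $\hat\mu$ increases along this one-parameter family. Set $c_\pm=\cosh t_\pm$, $\tau_\pm=\tanh t_\pm$, $x_\pm=1/c_\pm$ and $x=x_+x_-$. The first equation in (25) allows a parameter $\xi$ with $dt_\pm=d\xi/\tau_\pm^2$. Then $d\hat\mu/d\xi$ has the sign of
$$\Big(\frac{c_+}{\tau_+}+\frac{c_-}{\tau_-}\Big)\big(c_+^2\tau_+^3-c_-^2\tau_-^3\big)-(c_++c_-)^2(c_+-c_-)$$
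$$=\frac{c_+-c_-}{x\,\tau_+\tau_-}\Big\{1+2x-x(x_+^2+x+x_-^2)-(1+x)\tau_+\tau_-\Big\}.$$
Because $\tau_+\tau_-\le1-(x_+^2+x_-^2)/2$, the curly bracket is at least $(1-x)(x_++x_-)^2/2>0$.

As $t_-\to\infty$ we have $t_+-t_-\to1/\lambda$. Hence there is exactly one candidate for each $\hat\mu_h<\hat\mu<\hat\mu_\infty$, where
$$\hat\mu_\infty^2=\frac{m^2}\lambda\coth\frac1{2\lambda}.$$

**(IV) The endpoint $y=0$.** Since $\nu>0$, the occupied set is a shell $k_-<k<k_+$, with $k_++k_-=\hat\mu$. The constraint (7) gives $k_+^2-k_-^2=m^2/\lambda$.

By (13), a maximum at this endpoint requires $\chi\le2B$, that is, $\lambda\ln(k_+/k_-)\le1$. This is equivalent to $\hat\mu\ge\hat\mu_\infty$. Integration over the shell yields
$$\hat\mu n-Q=B\Big(\frac{\hat\mu^2}{m^2}-1-\frac{m^2}{3\lambda^2\hat\mu^2}\Big). \tag{26}$$

It remains to compare the candidates. First we show that $\hat\mu_s<\hat\mu_h$. This is the inequality
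$$t-\tanh t>\operatorname{artanh}\big(\tanh t\,\tanh^2(t/2)\big)$$
at $t=t_f$. Both sides vanish at $t=0$. With $z=\tanh(t/2)$ and $\zeta=z^2$, their $z$-derivatives are, respectively,
$$\frac{8\zeta}{(1-\zeta)(1+\zeta)^2},\qquad \frac{2\zeta(3+\zeta)}{(1-\zeta)(1+3\zeta+4\zeta^2)} .$$
The first is larger because $1+5\zeta+11\zeta^2-\zeta^3>0$ for $0<\zeta<1$.

For $\hat\mu>\hat\mu_s$ there is therefore only one candidate. For $\hat\mu\le\hat\mu_s$, only (I) and (II) compete. The difference $\hat\mu n_f-Q_f-\Pi_{\rm I}$ has derivative $n_f-n_{\rm I}$, which is positive by (23) because $t_f>1/\lambda$. The difference is negative at $\hat\mu=0$. At $\hat\mu_s$ it equals
$$\int_{1/\lambda}^{t_f}\big(\hat\mu_s-\hat\mu(t)\big)\frac{dn}{dt}\,dt>0 .$$
So it has exactly one zero $\hat\mu_c$, and $0<\hat\mu_c<\hat\mu_s$.

The ordinary sea disappears from the phase diagram when $\hat\mu_c\le m$, that is, when
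$$\frac{Q_f}{m\,n_f}=\frac38\,\frac{\phi_f+\cosh2t_f}{\sqrt{\phi_f}\,\cosh t_f}\le1 . \tag{27}$$
This ratio decreases strictly with $\lambda$. To see it, note that $\partial_tn=\partial_tQ=0$ at $t_f$, so only the explicit dependence on $\lambda$ in (21) and (22) contributes. That derivative has the sign of $\phi_f-1-2\cosh^2t_f$. It is negative, since
$$\phi_f-1=2\lambda\int_0^{t_f}\sinh^2t\,dt<2\lambda\cosh^2t_f\int_0^{t_f}\tanh^2t\,dt=2\cosh^2t_f .$$
The ratio diverges as $\lambda\to0$. It tends to $\sqrt3/2$ as $\lambda\to\infty$, when $t_f\to0$ and $\phi_f\to3$. Equality in (27) therefore holds at a single coupling $\lambda_*$; the root is $t_f\simeq1.335$, giving $\lambda_*\simeq2.15$.

**Result 3.** *For every $a>0$, the ground state and its EoS are as follows.*

| Range | Maximizer | Pressure $\Pi(\hat\mu)$ |
|---|---|---|
| $\hat\mu<\hat\mu_c$ | vacuum or ordinary Fermi sea | $\Pi_{\rm I}(\hat\mu)$ |
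| $\hat\mu_c<\hat\mu\le\hat\mu_h$ | incompressible sea, $p_F=m\sinh t_f$ | $\hat\mu n_f-Q_f$, from (24) |
| $\hat\mu_h<\hat\mu<\hat\mu_\infty$ | hollow Fermi shell | $\hat\mu n-Q$, from (22) and (25) |
| $\hat\mu\ge\hat\mu_\infty$ | approached only as $\hat R\to\infty$ | Eq. (26) |

*For $\lambda>\lambda_*$ the gas is self-bound, and no ordinary Fermi sea of any density is a maximizer. The binding energy per particle at zero pressure tends to $(1-\sqrt3/2)\,m$ as $\lambda\to\infty$.*

Dense maximizers of finite curvature also occur at positive temperature. Fix $\hat\mu$ and put $\alpha=b\hat\mu$. The bounds $s\le\int FE_y\,d\Gamma+{\rm const}$ and $\hat\mu n\le\frac14\int FE_y\,d\Gamma+{\rm const}$ show that the entropy of the optimal distribution at fixed $y$ is bounded, uniformly in $y$ and $b\ge2$. Hence $Z/b$ converges uniformly to its zero-temperature counterpart. For $\hat\mu_c<\hat\mu<\hat\mu_\infty$ and large $b$, the maximizers therefore have $y>0$ and $\nu>0$.

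### D. Variation of the entropy $S$

Consider the equilibrium studied in [1], with quantities labelled by $0$. It consists of Fermi–Dirac local states depending continuously on $r$, with constant $\alpha$ and
$$\frac{b'}b=\frac{M_0+4\pi r^3\Pi_0}{r^2w_0^2},\qquad \Pi_0=y^2P-V . \tag{28}$$
This is the TOV equation, written for the inverse temperature.

For any other configuration, define $D=b\Pi_0-\Psi(F,y)$, using the equilibrium values of $b(r)$ and $\alpha$. Then (8) gives
$$S+\alpha N=\int_0^{r_s}\frac{b\,(M'+4\pi r^2\Pi_0)}w\,dr-\int\frac{D\,dV}w .$$
From $M=r(1-w^2)/2$ we have $M'/w=(1-w^2)/(2w)-rw'$. Put $A=b(1+8\pi r^2\Pi_0)$, so that (28) reads $b/2+rb'=A/(2w_0^2)$. An integration by parts turns the first integral into
$$-r_s\,b(r_s)\,w(r_s)+\frac12\int_0^{r_s}A\Big(\frac1w+\frac w{w_0^2}\Big)dr .$$
Subtracting the same expression for the equilibrium, at equal $M(r_s)$ and $N$, we find the exact identity
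$$S-S_0=-\int\frac{D\,dV}w+\int_0^{r_s}\frac{A\,(w-w_0)^2}{2\,w\,w_0^2}\,dr . \tag{29}$$

We call the equilibrium a *local maximum* if, for some $\eta>0$, it maximizes $S$ among configurations with the same $M(r_s)$ and $N$ which satisfy $|M(r)-M_0(r)|\le\eta r$. This class includes the nucleation of thin layers of another phase.

*Necessity.* Suppose that at some radius the equilibrium state does not solve (9). Then some local state with $y>0$ has $D<0$ there. By continuity, $D\le-d<0$ for this state on an interval of radii away from the centre. Insert it in a layer of thickness $\ell$, which changes $M(r_s)$ and $N$ by $O(\ell)$.

We restore both constraints on a separate, fixed layer, keeping $y$ unchanged. The functions $1/E_y$, $1$ and $E_y$ are linearly independent. We can therefore choose a bounded, compactly supported $\delta F$ with $\int\delta F\,d\Gamma/E_y=0$ and prescribed changes of $Q$ and $n$. The change of $Q$ restores $M(r_s)$. The change of $n$ then restores $N$ without affecting $w$.

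The required amplitude is $O(\ell)$, so $D=H(F|F_0)=O(\ell^2)$ on that layer. Also $w-w_0=O(\ell)$. Equation (29) gives $S-S_0\ge d'\ell-O(\ell^2)$ with $d'>0$, which is positive for small $\ell$.

*Sufficiency in a small box.* In the quadratic model, suppose that $a<0$, or that $a>0$ and the central state is $(F_0,y_0)$ with $\alpha<\alpha_c(b(0))$. By Result 1, or by the closedness property in Sec. IV B, this branch is the unique maximizer for all $b$ near $b(0)$. There $\psi$ is smooth and $\partial_b\psi=-Q_0$.

Take $r_s$ small and put $q=Q-Q_0$. Below, $K$ denotes constants independent of small $r_s$ and $\eta$. Applying (9) at $b+\xi$ gives, for all $|\xi|$ below a fixed bound,
$$D\ge\psi(b)-\psi(b+\xi)-\xi Q\ge-\xi q-K\xi^2 .$$
Optimizing over $\xi$ yields $D\ge K^{-1}\min(q^2,|q|)$.

Split $q=q_1+q_2$ according to whether $|q|\le1$ or $|q|>1$, and define
$$u_i=\int_0^rq_i\,dV,\qquad I_1=\int q_1^2\,dV,\qquad I_2=\int|q_2|\,dV .$$
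Then $I_1+I_2\le K\int D\,dV$. The Cauchy–Schwarz inequality gives $u_1^2\le4\pi r^3I_1/3$. Since $|u_1+u_2|\le\eta r$, we also have
$$|u_2|\le\min(I_2,\eta'r),\qquad \eta'=\eta+\frac{4\pi r_s^2}3 .$$
Consequently,
$$\int_0^{r_s}\frac{u_1^2}{r^2}\,dr\le\frac{2\pi}3r_s^2I_1,\qquad \int_0^{r_s}\frac{u_2^2}{r^2}\,dr\le2\eta'I_2 .$$
Because $|w-w_0|\le K|u_1+u_2|/r$, the last term in (29) is at most $K(\eta+r_s^2)\int D\,dV$.

For small $\eta$ and $r_s$ it follows that $S-S_0\le-\frac12\int D\,dV$. Equality $S=S_0$ forces $D=0$ almost everywhere, and hence the equilibrium itself.

**Result 4.** *For any $f$ and any box, the equilibrium is not a local entropy maximum if its state fails to solve (9) at some radius. In the quadratic model, it is a strict local maximum in every sufficiently small box if $a<0$, or if $a>0$ and its central state is $(F_0,y_0)$ with $\alpha<\alpha_c(b(0))$.*

The threshold of Result 2 is therefore sharp for the self-gravitating gas.

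## V. Conclusions

The first-variation analysis of [1] finds Fermi–Dirac equilibria, whose physical EoS is the flat-space one. We have determined when these states maximize the entropy locally and what replaces them when they do not. For $a<0$ they are always the maximizers. For $a>0$ they cease to be so at a single first-order transition, beyond which the gravitational coupling enters the distribution function itself. In this sense microphysics does depend on the theory of gravity, through a mechanism which no redshift removes.

For a cold gas with $a>0$, an equilibrium whose Fermi momentum reaches $m\sinh(1/\lambda)$ is never an entropy maximum. For $\lambda>\lambda_*$, no ordinary Fermi sea is one. For free neutrons this means $a\gtrsim6.3\times10^{10}\,{\rm cm}^2$, well inside the weak-field bound $|a|\lesssim2\times10^{12}\,{\rm cm}^2$ quoted in [1] from [15]. We do not offer this as a new observational limit, since nuclear forces are neglected and neutron-star analyses already suggest smaller couplings [7].

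The dense maximizers of finite curvature lie where $\partial_yC=V''-\chi$ vanishes, so the trace equation is degenerate there. They solve the variational problem, but we have not shown that they form static stars or are reached dynamically. An ordinary sea above the transition may be long-lived. Large boxes can also suffer the usual gravothermal instability, which Result 4 does not address. Nucleation rates and the effect of nuclear interactions are natural next questions.
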